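\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lm}{\lambda}
\newcommand{\bl}{\bar\lambda}
\newcommand{\om}{\omega}
\newcommand{\wf}{\mathsf f}
\newcommand{\wg}{\mathsf g}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}

\begin{document}
\title{Bubble towers for the energy critical bi-harmonic Schr\"odinger equation}
\author{Claude}
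\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $N\ge12$, we construct radial solutions of the energy critical focusing
biharmonic Schr\"odinger equation which converge in infinite time to a sum of arbitrarily many
bubbles. Consecutive phases form a right angle. The scales are powers of $|t|$ if $N\ge13$ and
iterated exponentials if $N=12$. For $5\le N\le 11$, no two-bubble of this form exists. For
$N\ge12$, we show that every radial pure two-bubble has these phases and this rate, which proves
a conjecture of Casteras, Holopainen and Monsaingeon.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about radial solutions of
\begin{equation}\label{eq}
i\p_tu-\Delta^2u+f(u)=0\ \text{ in }\R^N,\qquad f(u)=|u|^{p-1}u,\quad p=\frac{N+4}{N-4},\quad N\ge5 .
\end{equation}
Fourth order dispersion in this context goes back to Karpman and Shagalov \cite{KS}. By a solution
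we mean a distributional solution, continuous in time with values in
$\E=\dot H^2_{rad}(\R^N;\mathbb C)$, which conserves
\[
E(u)=\int\Big(\tfrac12|\Delta u|^2-\tfrac1{p+1}|u|^{p+1}\Big)dx .
\]
Set $D=\frac{N-4}2$ and $u_\lm(x)=\lm^{-D}u(x/\lm)$. This scaling preserves $E$, and
$u(t/\lm^4)_\lm$ is a solution whenever $u$ is. The function
\[
W(x)=\big(N(N-4)(N^2-4)\big)^{\frac{N-4}8}(1+|x|^2)^{-D}
\]
is a stationary solution, and the functions $e^{i\theta}W_\lm$ are called bubbles. Below the energy
of $W$, global existence and blow-up were studied by Pausader \cite{P1} and by Boulenger and
Lenzmann \cite{BL}.

For $N\ge13$, Casteras, Holopainen and Monsaingeon \cite{CHM} constructed a solution which behaves
like $-iW+W_{\tilde C|t|^{-2/(N-12)}}$ as $t\to-\infty$. They suggested that $N=12$ should also be
possible, and conjectured that all radial two-bubbles behave in this way. Our main result reaches
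$N=12$ and allows any number of bubbles. For $N\geq 12$ we set
\[
\gamma=\frac{W(0)\int W^p\,dx}{2\int W^2\,dx};
\]
thus $\gamma=6720$ when $N=12$.

\begin{thm}\label{main}
Let $N\ge12$ and $J\ge2$. There is a smooth radial solution $u\in C((-\infty,T_0];H^2)$ of
\eqref{eq} such that
\[
\lim_{t\to-\infty}\Big\|u(t)-\sum_{j=1}^J i^{\,j-2}W_{\lm_j(t)}\Big\|_{\dot H^2}=0,
\]
where $\lm_1=1$, $\lm_{j}/\lm_{j-1}\to0$, and the scales are as follows.

\emph{(i)} If $N\ge13$, then $\lm_j=\tilde C_j|t|^{-\beta_j}$, with $\tilde C_1=1$ and
\[
\beta_j=\frac14\Big[\Big(\frac{N-4}{N-12}\Big)^{j-1}-1\Big],\qquad
\tilde C_j=\big(\beta_j\tilde C_{j-1}^D/\gamma\big)^{\frac1{D-4}} .
\]

\emph{(ii)} If $N=12$, then $\lm_2=e^{\gamma t}$ and $\lm_j'/\lm_j=(\gamma+o(1))\lm_{j-1}^{-4}$
for $j\ge3$.
\end{thm}

The constant $\tilde C_2$ is the one of \cite{CHM}, once the factor $W(0)$ omitted there is
restored. The range of dimensions cannot be enlarged, whatever the rate.

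\begin{thm}\label{sharp}
Let $5\le N\le11$. There is no solution such that
$\|u(t)-(-iW+W_{\lm(t)})\|_{\dot H^2}\to0$ as $t\to-\infty$ for some $\lm(t)\to0$.
\end{thm}

A solution on $(-\infty,T_0]$ is a \emph{pure two-bubble} if there are functions
$\zeta,\mu,\theta,\lm$ of $t$ with $\lm/\mu\to0$ and
$\|u-e^{i\zeta}W_\mu-e^{i\theta}W_\lm\|_{\dot H^2}\to0$ as $t\to-\infty$. The next theorem is the
conjecture of \cite{CHM}, understood modulo the symmetries of the equation, together with its
analogue for $N=12$.

\begin{thm}\label{rigid}
Let $N\ge12$ and let $u$ be a pure two-bubble. After a constant rotation of the phase and a
rescaling, $\|u(t)-(-iW+W_{\lm(t)})\|_{\dot H^2}\to0$ as $t\to-\infty$, where
$\lm(t)=\tilde C_2|t|^{-2/(N-12)}$ if $N\ge13$, and $\log\lm(t)\sim\gamma t$ if $N=12$.
\end{thm}

We do not classify solutions with three or more bubbles. For $N\le11$, we do not exclude
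two-bubbles whose phases or outer scale behave differently from those in Theorem~\ref{sharp}.

For the second order Schr\"odinger equation, two-bubbles were constructed by Jendrej \cite{J1} for
$N\ge7$ and by Jendrej, Li and Xu \cite{JLX} for $N=6$, which is the counterpart of our dimension
$12$. Infinite time towers of any height were obtained by Hwang and Kim \cite{HK} for
$k$-equivariant wave maps and by Yin \cite{Y} for Schr\"odinger maps, both for $k\ge3$. Their
exponents have the same structure as our $\beta_j$. We refer to \cite{KP} for finite time towers,
and to \cite{J2,JL} for rigidity of two-bubbles in wave equations.

Energy conservation, which drives \cite{J1,CHM,JLX}, is too weak for $J\ge3$, because the errors
made at the second bubble exceed the force acting on the third. The papers \cite{HK,Y} use higher
order energies, but our $f$ is not $C^2$. We rely instead on the right angles: they prevent the sum
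of the bubbles from vanishing, so that $f$ is smooth along it. This lets us build an approximate
solution to infinite order (Section 3), a strategy familiar for one bubble from \cite{KST,OP}. It
is then enough to invert the linearized flow with a polynomial loss (Section 4) and to apply a
contraction argument (Section 5). If $N=12$, each new bubble is smaller than every power of the
previous scale, so we add the bubbles one at a time to an exact solution. Theorems~\ref{sharp} and
\ref{rigid} are proved in Section 6. There the use of the unstable manifold of $W$ is inspired by
\cite{DM,J2}, and the virial correction of the phase comes from \cite{RS,J1,CHM}.

\section{Preliminaries}
All functions are radial, and limits in $t$ are taken as $t\to-\infty$. We decrease $T_0$ whenever
needed. We write $\la g,h\ra=\operatorname{Re}\int\bar gh$, $\|h\|_\E=\|\Delta h\|_{L^2}$,
$\la x\ra=(1+|x|^2)^{1/2}$ and $\Lambda=D+x\cdot\nabla$. The operator $\Lambda_0=\Lambda+2$ is
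skew-adjoint. The cut-off $\chi$ equals $1$ for $|x|\le1$ and $0$ for $|x|\ge2$. We set
\[
E'(u)=\Delta^2u-f(u),\quad L_U=\Delta^2-f'(U),\quad \cN_U(h)=f(U+h)-f(U)-f'(U)h,\quad L=L_W .
\]
We use freely the radial Hardy and Sobolev inequalities
\[
\sum_{l\le2}\big\||x|^{l-2}\nabla^lh\big\|_{L^2}+\big\||h|+|x||\nabla h|\big\|_{L^{p+1}}\ls\|h\|_\E .
\]
Averaging the kernel of $\Delta^{-2}$ over spheres gives
\begin{equation}\label{newton}
r^D|\Delta^{-2}F(r)|\ls\int_0^\infty e^{-D|\log(r/s)|}s^{D+4}|F(s)|\,\frac{ds}s .
\end{equation}
Given a bubble $W_*=e^{i\theta}W_\lm$, we transport a function $\phi$ to
$\phi_*=e^{i\theta}\phi_\lm$, and a linear form $P$ to the form $P_*$ with $P_*(\phi_*)=P(\phi)$.
We write $L_*=L_{W_*}$, and use an index $j$ in the same way. For $N\ge9$, put
$M=2\|W\|_{L^2}^2=-\la\Lambda W,W\ra$. If $c\in\mathbb C$ and $\alpha=\theta-\arg c$, then
\begin{equation}\label{pair}
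\begin{aligned}
\la i\p_tW_*+f'(W_*)c,\,iW_*\ra&=M\lm^3\lm'-|c|\lm^D\sin\alpha\textstyle\int W^p,\\
\la i\p_tW_*+f'(W_*)c,\,\Lambda W_*\ra&=M\lm^4\theta'-D|c|\lm^D\cos\alpha\textstyle\int W^p .
\end{aligned}
\end{equation}

By \cite{LW,BWW}, the first two eigenvalues of $\Delta^2h=\sigma W^{p-1}h$ on real functions in
$\E$ are $1$ and $p$. They are simple, with eigenfunctions $W$ and $\Lambda W$. Hence the form
$\la Lh,h\ra$ has exactly one negative direction on $\E$, and its kernel is spanned by $Z_1=iW$ and
$Z_2=\Lambda W$. We fix $P_1,P_2\in C_c^\infty$ with $\la P_i,Z_k\ra=\delta_{ik}$.

\begin{lem}\label{spec}
Let $N\ge5$. There are $\nu>0$ and Schwartz functions $\Y^\pm$ with $-iL\Y^\pm=\pm\nu\Y^\pm$ and
$\la L\Y^+,\Y^-\ra\ne0$. The forms $a^\pm(h)=\la L\Y^\mp,h\ra/\la L\Y^+,\Y^-\ra$ vanish on $\ker L$
and satisfy $a^\pm(-iLh)=\pm\nu a^\pm(h)$. If $a^+(h)=a^-(h)=0$, then $\la Lh,h\ra\ge0$, with
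equality only on $\ker L$. The operator $-iL$ has no real eigenvalue larger than $\nu$ in $H^2$.
\end{lem}
\begin{proof}
We follow \cite[Section 7]{DM}. Let $L^+=\Delta^2-pW^{p-1}$ and $L^-=\Delta^2-W^{p-1}\ge0$. The
operator $(L^-)^{1/2}L^+(L^-)^{1/2}$ is a relatively compact perturbation of $(L^-)^2$. The set
$(L^-)^{1/2}H^8$ is dense in $H^2\cap(\ker_{L^2}L^-)^\perp$. This space contains a negative
direction of $L^+$, namely $W+\frac12\Lambda W$ if $N\ge9$ and a truncation of $W$ if $N\le8$. So
the operator has an eigenvalue $-\nu^2<0$, with eigenfunction $\psi$. Put $Y_1=(L^-)^{1/2}\psi$,
$Y_2=-L^+Y_1/\nu$ and $\Y^\pm=Y_1\pm iY_2$. These are Schwartz functions, since the kernel of
$(\Delta^2\mp i\nu)^{-1}$ decays exponentially.

We have $\la L\Y^\pm,\Y^\pm\ra=0$ and $\la L\Y^+,\Y^-\ra=-2\la L^-Y_2,Y_2\ra<0$. The plane spanned
by $\Y^\pm$ thus contains the negative direction, and $\{a^\pm=0\}$ is its $L$-orthogonal
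complement. Finally, if $-iLh=\sigma h$ with $\sigma>\nu$, then $a^\pm(h)=\la Lh,h\ra=0$, whence
$h=0$.
\end{proof}

\begin{lem}\label{coer}
For $1\le j\le J$, let $Q_{j,1},Q_{j,2}$ be the transports to a bubble $W_j$ of two fixed bounded
forms on $\E$ which are independent on $\ker L$. If the ratios $\lm_j/\lm_{j-1}$ and
$\|U-\sum W_j\|_{L^{p+1}}$ are small enough, then
\[
c\|h\|_\E^2\le\la L_Uh,h\ra+C\sum_j\big(a_j^+(h)^2+a_j^-(h)^2+Q_{j,1}(h)^2+Q_{j,2}(h)^2\big).
\]
\end{lem}
\begin{proof}
Otherwise there are $U_n$ and $\|h_n\|_\E=1$ such that all the forms tend to $0$ and
$\limsup\la L_{U_n}h_n,h_n\ra\le0$. Let $h^j$ be the weak limit of $h_n$ in the frame of the $j$-th
bubble. Then $\sum\|h^j\|_\E^2\le1$ and
\[
\la L_{U_n}h_n,h_n\ra\to\Big(1-\sum\|h^j\|_\E^2\Big)+\sum\la Lh^j,h^j\ra .
\]
Both terms are nonnegative, so both vanish. The second gives $h^j=0$ for all $j$, which contradicts
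the first.
\end{proof}

\begin{lem}\label{ell}
There is a linear operator $\cS$ such that, if $|F|\le\la x\ra^{-b}$ with $4<b\ne N$, then
$L\cS F=F-\sum_i\la F,Z_i\ra P_i$ and $|\cS F|\ls\la x\ra^{4-\min(b,N)}$.
\end{lem}
\begin{proof}
The operator $K=\Delta^{-2}f'(W)$ is compact on continuous functions vanishing at infinity. Since
$W^{p-1}\ls\la x\ra^{-8}$, finitely many applications of \eqref{newton} show that a solution of
$h=Kh+\Delta^{-2}F$ has the stated decay. In particular $\ker(1-K)=\ker L$. The two forms
$\la f'(W)Z_i,\cdot\ra$ vanish on the range of $1-K$, so they define it by the Fredholm
alternative. It remains to note that $\la f'(W)Z_i,\Delta^{-2}F\ra=\la Z_i,F\ra$.
\end{proof}

We end with the symbol classes. Given a rate $\om(t)$, a smallest scale $\lm(t)$ and a weight
$w(t,x)>0$, let $S(w)$ be the space of smooth functions on some $(-\infty,T_0]\times\R^N$ with
\[
|\p_t^k\nabla^lF|\le C_{k,l}\,\om^k(|x|+\lm)^{-l}w\qquad\text{for all }k,l\ge0 .
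\]
Let $G$ be smooth and homogeneous of degree $a\ge0$ on $\mathbb C\setminus\{0\}$. If $A\in S(w)$,
$B\in S(\tilde w)$, $|A|\approx w$ and $|A+B|\approx w+\tilde w$, then
\begin{equation}\label{comp}
G(A)\in S(w^a),\qquad G(A+B)-G(A)\in S\big((w+\tilde w)^{a-1}\tilde w\big).
\end{equation}
Indeed, use Taylor's formula where $\tilde w\ll w$, and bound the two terms separately elsewhere.

\section{Modulation analysis}
In Sections 3--5 we assume $N\ge12$, so that $1<p\le2$. In this section we construct a function
$U$ for which $\cR(U)=i\p_tU-E'(U)$ vanishes to infinite order. By \eqref{pair}, the parameters
should approximately solve
\begin{equation}\label{ode}
\frac{\lm_j'}{\lm_j}=\gamma_j\sin\alpha_j,\quad\theta_j'=D\gamma_j\cos\alpha_j,\qquad
\gamma_j=\gamma\lm_j^{D-4}\frac{|c_j|}{W(0)},\quad\alpha_j=\theta_j-\arg c_j .
\end{equation}
Here $c_j$ is the value at the origin of the $(j-1)$-th bubble, and $\gamma_1=0$.

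\textbf{Leading order for $N\ge13$.} The functions $\bl_j=\tilde C_j|t|^{-\beta_j}$ and
$\bar\theta_j=(j-2)\pi/2$ solve \eqref{ode}. We put $\om=|t|^{-1}$,
$\bar W_j=e^{i\bar\theta_j}W_{\bl_j}$ and $w_j=W_{\bl_j}$.

\textbf{Leading order for $N=12$.} We call $U$ a \emph{profile} with data $(\lm,\theta,\om,w)$ if
either $U=-iW$ and the data are $(1,-\pi/2,|t|^{-1},W)$, or
\begin{equation}\label{prof}
\begin{gathered}
1\ls\om\le\lm^{-o(1)},\qquad\lm'/\lm\approx\om,\qquad\om,\ \theta',\ \lm'/\lm\in S(\om),\\
U\in S(w),\quad|U|\approx w,\quad W\le w\ls\lm^{-4}W,\quad U-e^{i\theta}W_\lm\in S(\om).
\end{gathered}
\end{equation}
Let $v$ be a solution of \eqref{eq} which is a profile with data $(\mu,\zeta,\om_1,w_1)$. We treat
it as the first of $J=2$ bubbles, and set $\bar W_1=v$, $\bl_1=\mu$, $\om=\mu^{-4}$ and
$c_2=v(t,0)$. Then $c_2=(W(0)+o(1))\om e^{i\zeta}$ and $|c_2'/c_2|\ls\om_1=o(\om)$. The equation
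for the angle reads $\alpha_2'=2|c_2|(\cos\alpha_2+o(1))$, and $\pi/2$ attracts forward in time.
Taking a limit of solutions with $\alpha_2(T)=\pi/2$ as $T\to-\infty$, we obtain a solution
$(\bl_2,\bar\theta_2)$ of \eqref{ode} with
\begin{equation}\label{lead12}
\bar\theta_2-\zeta\to\pi/2,\qquad\bl_2'/\bl_2=(\gamma+o(1))\mu^{-4},\qquad|t|/\mu\le\bl_2^{-o(1)} .
\end{equation}
The last bound holds because $\log(|t|/\mu)=o(\int_t^{T_0}\om)$. If $v=-iW$, we take
$\bl_2=e^{\gamma t}$ and $\bar\theta_2=0$. We define $\bar W_2$ and $w_2$ as above.

In both cases the classes $S$ refer to $\om$ and $\bl_J$. We call an index $j$ \emph{modulated}
unless $N=12$ and $j=1$.

\textbf{Weights.} Let $\e=|t|^{-\delta}$ if $N\ge13$ and $\e=\bl_2^\delta$ if $N=12$. Here
$\delta>0$ is irrational and so small that the ratios $\bl_j/\bl_{j-1}$, and also $\om$ if
$N\ge13$, are $O(\e^{n_0})$ for a large $n_0=n_0(N)$. Fix $0<\eta<1$ with $\bl_J^{-\eta}\le\e^{-1}$.
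For $j\ge2$, put $y_j=\la x/\bl_j\ra$, $q_j=\om\bl_j^4\approx(\bl_j/\bl_{j-1})^D$ and
\[
\wf_j=\bl_j^{-D-4}\min(q_jy_j^{-8},\e y_j^{-N-\eta}),\qquad\wg_j=\bl_j^{-D}\min(q_j,\e y_j^{-2D}).
\]
For $j=1$, put
\begin{align*}
&q_1=\e\om,\quad\wf_1=\e\om W,\quad\wg_1=\e W\min(1,\om\la x\ra^4)&&\text{if }N\ge13,\\
&\wf_1=\bl_2^3W,\quad\wg_1=\bl_2^2W&&\text{if }N=12.
\end{align*}
The $\wf_j$ will bound errors and the $\wg_j$ corrections. Let $w=\sum w_j$, $\wf=\sum\wf_j$ and
$\cI=w^{p-2}\sum_{k<j}w_jw_k$.

\begin{lem}\label{weights}
We have $|\sum\bar W_j|\approx w$ and
\begin{gather}
\cI+\om\sum_{j\ge2}w_j\ls\e\wf_1+\sum_{j\ge2}\wf_j,\label{W1}\\
\wg_j\ls\e w_j,\qquad w_j^{p-2}\wg_j^2\ls\e\wf_j .\label{W2}
\end{gather}
If $j$ is modulated and $k\ne j$, then
\begin{equation}\label{W3}
\int\wf_jw_j\ls q_j,\qquad\int\wf_kw_j\ls\e q_j,\qquad\om\int w_kw_j\ls\e q_j\quad(k\ge2).
\end{equation}
\end{lem}
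\begin{proof}
At each point, all bubbles except two consecutive ones are $o(w)$. Where these two are comparable,
their angle is $\pi/2+o(1)$. For $N=12$ this uses that $v=c_2(1+O(\e))$ if $|x|\le\e\mu$, while
$w_2\le\e W$ if $|x|\ge\e\mu$. The first claim follows.

Since $p\le2$, for $k<j$ both $w^{p-2}w_jw_k$ and $\om w_j$ are bounded by a multiple of
\[
H_j=\min\big(\bl_j^{-D-4}q_jy_j^{-8},\ \bl_{j-1}^{-4}w_j\big).
\]
If $|x|\le\e\bl_{j-1}$, then $\bl_{j-1}^{-4}w_j\ls\bl_j^{-D-4}\e^4y_j^{-N}$ and
$y_j^\eta\ls\e^{-1}$, so $H_j\ls\wf_j$. If $|x|\ge\e\bl_{j-1}$ and $N\ge13$, then
$w_j\ls q_j\e^{-2D}w_{j-1}$, so $H_j\ls\e^2\om w_{j-1}$. If $|x|\ge\e\mu$ and $N=12$, then
$H_2\ls\om\bl_2^4(\e\mu)^{-8}W\ls\e\wf_1$. Induction on $j$ gives \eqref{W1}.

The bounds \eqref{W2} and the first one in \eqref{W3} follow from the definitions. If $k>j$, then
$\int\wf_kw_j\ls\bl_j^{-D}\int\wf_k\ls\e q_{j+1}$. If $k<j$, we use $w_j\ls\bl_j^D|x|^{-2D}$ and
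get $\int\wf_kw_j\ls q_kq_j$, with $\bl_2^3$ in place of $q_1$ when $N=12$. The last bound follows
from $\int W_\lm W_{\tilde\lm}\ls\tilde\lm^4(\lm/\tilde\lm)^D$ for $\lm\le\tilde\lm$.
\end{proof}

For $b=(\sigma,\vartheta)$, let $T_b\phi=e^{i\vartheta}\phi_{e^\sigma}$. We look for $U$ in the
form
\begin{equation}\label{ansatz}
U=\sum_jU_j,\qquad U_j=T_{b_j}(\bar W_j+\phi_j),\qquad W_j=T_{b_j}\bar W_j,
\end{equation}
with $b_1=0$ if $N=12$. We write $(\lm_j,\theta_j)=(\bl_j,\bar\theta_j)$ modified by $b_j$, that
is, $\lm_j=e^{\sigma_j}\bl_j$ and $\theta_j=\bar\theta_j+\vartheta_j$.

\begin{prop}\label{formal}
There are $b_j\in S(\e)$ and $\phi_j\in S(\wg_j)$ such that
$|\p_t^k\nabla^l\cR(U)|\ls\e^n\la x\ra^{-n}$ for all $k,l,n$. Moreover $|U|\approx w$, and if
$N=12$, then $U$ is a profile with data $(\lm_2,\theta_2,\om,w)$.
\end{prop}

The proof alternates corrections of $\phi$ and of $b$. Let $\bar L_j=L_{\bar W_j}$,
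$\cL_1=i\p_t-\bar L_1$, and $\cL_j=-\bar L_j$ for $j\ge2$. Let $\bar Z_{j,i}$ and $Z_{j,i}$ be the
transports of $Z_i$ to $\bar W_j$ and $W_j$.

\begin{lem}\label{solve}
Let $n\ge0$ and $F\in S(\e^n\wf_j)$. If $j$ is modulated, assume
$\la F,\bar Z_{j,i}\ra\in S(\e^{n+1}q_j)$ for $i=1,2$. Then there is $\phi\in S(\e^n\wg_j)$ with
$\cL_j\phi+F\in S(\e^{n+1}\wf_j)$.
\end{lem}
\begin{proof}
The case $N=12$, $j=1$ is proved in Section 5, using only Section 4 applied to $v$.

Let $j\ge2$. We apply $\cS$ in the frame of $\bar W_j$, where it commutes with $\p_t$.
Lemma~\ref{ell} with $b=8$ and $b=N+\eta$ bounds $\phi$ and its time derivatives. Space derivatives
follow from interior elliptic estimates on balls of radius $(|x|+\bl_J)/4$, because
$(|x|+\bl_J)^4\wf_j\ls\wg_j$. The remaining multiples of $P_i$ lie in $S(\e^{n+1}\wf_j)$.

Let $j=1$ and $N\ge13$. Put $G=(1-\chi)F$ and
$\psi=i\int_{-\infty}^te^{-i(t-s)\Delta^2}G(s)\,ds$, so that $(i\p_t-\Delta^2)\psi=-G$. Let
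$a=1+(n+1)\delta$. As $G$ is a symbol of order $4-N$ in $x$, every derivative of $\hat G$ along
$t\p_t$ and $\xi\cdot\nabla$ is $O(|t|^{-a}|\xi|^{-4}\la\xi\ra^{-K})$ for all $K$. We have
\[
\hat\psi(t,\xi)=i\int_0^\infty e^{-i\sigma}\,\hat G(t-\sigma|\xi|^{-4},\xi)\,|\xi|^{-4}\,d\sigma .
\]
Estimating directly, or after one integration by parts in $\sigma$, we bound $\hat\psi$ and the
same derivatives by $|t|^{-a}|\xi|^{-4}\la\xi\ra^{-K}\min(|t|,|\xi|^{-4})$. Hence
$\psi\in S(\e^n\wg_1)$.

The function $\tilde F=\chi F+f'(\bar W_1)\psi$ lies in $S(\e^{n+1}\om\la x\ra^{4-N})$ and in
$S(\e^{n+1}\om^{1/2}\la x\ra^{-N-2})$. Let $\phi=\psi+\cS\tilde F$, with $\cS$ taken in the frame
of $\bar W_1$. Lemma~\ref{ell} gives $\phi\in S(\e^n\wg_1)$ and
$\p_t\cS\tilde F\in S(\e^{n+1}\wf_1)$. Finally, $f'(\bar W_1)\bar Z_{1,i}=\Delta^2\bar Z_{1,i}$
gives
\[
\la\tilde F,\bar Z_{1,i}\ra=\la F+i\p_t\psi,\bar Z_{1,i}\ra\in S(\e^{n+1}q_1),
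\]
because $\int\la x\ra^4W^2<\infty$ for $N\ge13$.
\end{proof}

We call $(b,\phi)$ \emph{admissible} if $b_j\in S(\e)$, $b_1\in S(\e^2)$, $\phi_j\in S(\wg_j)$ and
$\cL_j\phi_j\in S(\wf_j)$. For modulated $j$, put
\[
\pi_j=(M\om\lm_j^4)^{-1}\big(\la\cR(U),Z_{j,1}\ra,\ \la\cR(U),Z_{j,2}\ra\big).
\]
For a family $z=(z_j)$, the notation $z\in S_n$ means that $z_j\in S(\e^n)$ for $j\ge2$ and
$z_1\in S(\e^{n+1})$.

\begin{lem}\label{vary}
Let $(b,\phi)$ be admissible. Then $\cR(U)\in S(\wf)$, and the following hold.

\emph{(a)} If $\dot\phi_j\in S(\e^n\wg_j)$ and $\cL_j\dot\phi_j\in S(\e^n\wf_j)$, $n\ge0$, then
adding $\dot\phi$ to $\phi$ changes $\cR(U)$ by $\sum\cL_j\dot\phi_j$ modulo $S(\e^{n+1}\wf)$.

\emph{(b)} We have
$\pi_j=\om^{-1}(\lm_j'/\lm_j-\gamma_j\sin\alpha_j,\ \theta_j'-D\gamma_j\cos\alpha_j)+e_j$ with
$e\in S_1$.

\emph{(c)} If $\dot b\in S_n$, $n\ge1$, then adding $\dot b$ to $b$ changes $\cR(U)$ by an element
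of $S(\e^n\wf)$, and $e$ by an element of $S_{n+1}$.
\end{lem}
\begin{proof}
By Lemma~\ref{weights}, $|U|\approx w$ and $|U_j|\approx w_j$. Write $\cR(U)=\sum\cR(U_j)+\cF$ with
$\cF=f(U)-\sum f(U_j)$. For modulated $j$,
\begin{equation}\label{RUj}
\cR(U_j)=i\p_tW_j+i\p_t(T_{b_j}\phi_j)-e^{-4\sigma_j}T_{b_j}\big(\bar L_j\phi_j-\cN_{\bar W_j}(\phi_j)\big),
\end{equation}
while $\cR(U_1)=\cL_1\phi_1+\cN_v(\phi_1)$ if $N=12$. By \eqref{comp}, $\cF\in S(\cI)$ and
$f'(U)-f'(U_j)\in S(\cI/w_j)$. By \eqref{W2}, $\cN_{\bar W_j}(\phi_j)\in S(\e\wf_j)$. If $N\ge13$,
then $\om\wg_1\le\wf_1$, so $\p_t\phi_1$ and $\bar L_1\phi_1$ both lie in $S(\wf_1)$. Thus
$\cR(U_1)\in S(\wf_1)$ and $\cR(U_j)\in S(\wf_j+\om w_j)$, and \eqref{W1} gives $\cR(U)\in S(\wf)$.

For (a), the change in $\cF$ is in $S(\e^{n+1}\cI)$, and that in $\cN_{\bar W_j}$ is in
$S(\e^{n+1}\wf_j)$. For $j\ge2$ we have $\p_t\dot\phi_j\in S(\e^{n+1}\om w_j)$. Removing $T_{b_j}$
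and $e^{-4\sigma_j}$ produces an error smaller by a factor $\e$. This proves (a).

For (b), we pair $\cR(U)$ with $Z_{j,i}$ and discard terms in $S(\e q_j)$. By \eqref{W3}, these
include $\cR(U_k)$ for $k\ne j$, as well as $\cN_{\bar W_j}(\phi_j)$. They also include
$\p_t(T_{b_j}\phi_j)$, since $\om\int\wg_jw_j\ls\e q_j$. The term $\bar L_j\phi_j$ contributes
zero. If $j=1$, we discard $\cF$ by \eqref{W1} and \eqref{W3}. If $j\ge2$, then on
$\Omega=\{\e\le|x|/\bl_j\le\e^{-1}\}$ we have $\sum_{k\ne j}U_k=c_j(1+O(\e))$ and
$(|c_j|/w_j)^{p-1}\ls\e$. Therefore
\[
\cF=f'(W_j)c_j+O(\e w_j^{p-1}|c_j|)\quad\text{on }\Omega .
\]
Off $\Omega$, the integrals of $\wf w_j$ and $w_j^p|c_j|$ are $O(\e q_j)$. Time derivatives obey
the same bounds. Now (b) follows from \eqref{pair}.

For (c), differentiate along $b+\sigma\dot b$. This multiplies by a component of $\dot b$ or
$\dot b'/\om$, and applies $i$ or $\Lambda$ to some factors. These operators preserve all the
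classes above, so each of the preceding bounds is multiplied by $\e^n$. The term $i\p_tW_1$ changes
by an element of $S(\e^n\wf_1)$, because $\dot b_1\in S(\e^{n+1})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formal}]
We construct admissible pairs with $\cR(U)\in S(\e^n\wf)$ and $\pi\in S_{n+1}$. For $n=0$, the pair
$(0,0)$ works by \eqref{ode} and Lemma~\ref{vary}.

Given such a pair, we split $\cR(U)=\sum F_j$ with $F_j\in S(\e^n\wf_j)$. For this we use the
partition of unity $\wf_j/\wf$, after replacing each $\min(A,B)$ by $AB/(A+B)$. From
$\pi\in S_{n+1}$, $b_j\in S(\e)$ and \eqref{W3}, we get
$\la F_j,\bar Z_{j,i}\ra\in S(\e^{n+1}q_j)$. Lemmas~\ref{solve} and \ref{vary}(a) give a new $\phi$
with $\cR(U)\in S(\e^{n+1}\wf)$. By \eqref{W3}, we still have $\pi\in S_{n+1}$.

Next we solve the linearization of \eqref{ode} at $(\bl,\bar\theta)$, with source $-\om\pi$, for
$\dot b\in S_{n+1}$. If $N\ge13$, this is a triangular system of scalar equations $|t|y'-ay=G$ with
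$a$ rational, and $a=0$ for $j=1$. Here $G\in S(|t|^{-s})$ with $s$ a positive multiple of
$\delta$, so $s\ne a$. We integrate from $-\infty$ if $s>a$ and from $T_0$ if $s<a$. If $N=12$, the
equation for $\dot\vartheta$ is damped and that for $\dot\sigma$ is a quadrature, so we integrate
both from $-\infty$. By Lemma~\ref{vary}(b),(c), the pair $(b+\dot b,\phi)$ satisfies
$\cR(U)\in S(\e^{n+1}\wf)$ and $\pi\in S_{n+2}$. This completes the induction.

We sum the corrections as in Borel's lemma, multiplying the $n$-th one by $1-\chi(t/T_n)$ with
$T_n\to-\infty$ fast enough. The resulting $U$ differs from the $n$-th approximation by an element
of $S(\e^{n}w)$. Hence $\cR(U)\in S(\e^nW)$ for all $n$.

It remains to gain decay in $x$. Suppose $\cR(U)\in S(\e^n\la x\ra^{-b})$ for all $n$. Adding
$i(1-\chi(x/R))\int_{-\infty}^t\cR(U)$ to $U$ improves $b$ to $b+4$. We iterate, with radii $R$
growing so fast that the corrections are summable, and absorb their sum into $\phi_1$. Finally, if
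$N=12$, then \eqref{prof} follows from \eqref{lead12} and $w_1+\wg_1+\wg_2\ls\om$.
\end{proof}

\section{Coercivity of the energy}
In this section $U$ is the function of Proposition~\ref{formal} if $N\ge13$, and any profile if
$N=12$. We solve
\begin{equation}\label{lin}
i\p_th-L_Uh=F .
\end{equation}
Let $\lm$ be the smallest scale and $\Gamma=|t|/\lm$. The index $j$ runs over all the bubbles if
$N\ge13$. If $N=12$, it takes a single value, corresponding to $W_*=e^{i\theta}W_\lm$. In all cases
$\om\lm_j^4\to0$, $|\Gamma'|\ls\om\Gamma$ and $\om^{-1}\ls\Gamma$. Put
$A(h)=\sum_j(a_j^+(h)^2+a_j^-(h)^2)$.

\begin{lem}\label{energy}
There are norms $\|\cdot\|_t$ and quadratic forms $\cH_t$ on $H^2$ with $\|\Y_j^+\|_t\ls1$ and
\[
\Gamma^{-C}\|h\|_\E\le\|h\|_t\le\Gamma^C\|h\|_{H^2},\qquad
|\cH_t(h)|+A(h)\ls\|h\|_t^2\ls\cH_t(h)+CA(h),
\]
such that solutions of \eqref{lin} satisfy
\begin{gather}
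\tfrac d{dt}\cH_t(h)\le C\om\|h\|_t^2+\Gamma^C\|F\|_{H^2}\|h\|_t,\label{dH}\\
\big|\tfrac d{dt}a_j^\pm\mp\nu\lm_j^{-4}a_j^\pm\big|\le o(\lm_j^{-4})\|h\|_t+C\|F\|_{H^2}.\label{da}
\end{gather}
\end{lem}
\begin{proof}
The terms containing $F$ are bounded directly, so we let $F=0$. Write $V=f'(U)$ and $V_j=f'(W_j)$.
By Lemma~\ref{spec}, the left side of \eqref{da} is at most
\begin{equation}\label{da2}
C\Big(|\lm_j'/\lm_j|+|\theta_j'|+\lm_j^{-4}\big\||x|^2(V-V_j)\Y_j^\mp\big\|_{L^2}\Big)\|h\|_\E .
\end{equation}

\emph{Case $N\ge13$.} Take $\|h\|_t=\|h\|_\E$. Then \eqref{da2} gives \eqref{da}. Since
$|\p_tV|\ls\om|x|^{-4}$, we have $\frac d{dt}\la L_Uh,h\ra=O(\om\|h\|_\E^2)$. To control the kernel
directions, we need better approximations of them than the $Z_{j,i}$.

Let $Z=Z_{j,i}$, $r=|x|$ and $d=\min_k|\log(r/\lm_k)|$, so that $r^Dw\approx e^{-Dd}$. We have
$|V-V_j|\ls w^{p-2}|U-W_j|$ and $r^{2D}w_j(\wg_j+\sum_{k\ne j}w_k)\ls\om\lm_j^4$. Hence
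\[
r^{D+4}|(V-V_j)Z|\ls\om\lm_j^4\,e^{(D-4)d}.
\]
The function $d$ is $1$-Lipschitz in $\log r$, and $r^4|V|\ls e^{-4d}$. By \eqref{newton}, the
operator $V\Delta^{-2}$ therefore improves a bound $r^{-D-4}e^{\sigma d}$ to
$r^{-D-4}e^{(\sigma-4)d}$ whenever $|\sigma|<D$. Let $n$ be the least integer with $D-4-4n<0$, and
put $\tilde Z=(\Delta^{-2}V)^nZ$. Then
\[
L_U\tilde Z=(V\Delta^{-2})^n(V_j-V)Z,\qquad\text{so}\qquad
\big\||x|^2L_U\tilde Z\big\|_{L^2}\ls\om\lm_j^4 .
\]
As $r^4|V|$ is uniformly integrable for $dr/r$, \eqref{newton} also gives
$|\tilde Z|+\om^{-1}|\p_t\tilde Z|\ls w_j$. Moreover
$r^D|\tilde Z-Z|\ls\om\lm_j^4e^{(D-4)d}$, so $\tilde Z-Z\to0$ pointwise in the frame of $W_j$.
Since $|x|^2W\in L^2$, dominated convergence shows that the forms
\[
Q_{j,i}(h)=\lm_j^{-4}\la i\tilde Z,h\ra
\]
differ by $o(1)$ in norm from the transports of $\la iZ_i,\cdot\ra$. The bounds above give
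$\frac d{dt}Q_{j,i}(h)=O(\om\|h\|_\E)$. By Lemma~\ref{coer}, we can take
$\cH_t=\la L_Uh,h\ra+C\sum Q_{j,i}(h)^2$.

\emph{Case $N=12$.} Now $|x|^2W\notin L^2$, so we give the kernel component a smaller weight. Write
$h=h^\perp+Z$ with $Z\in\ker L_*$ and $\la P_{i,*},h^\perp\ra=0$. Lemma~\ref{coer} gives
$\la L_*h,h\ra\ge c\|h^\perp\|_\E^2-CA(h)$.

If $U=-iW$, take $\|h\|_t^2=\|h^\perp\|_\E^2+\om^2\|h\|_{L^2}^2$ and
$\cH_t=\la L_*h,h\ra+\om^2\|h\|_{L^2}^2$. The first term of $\cH_t$ is conserved, \eqref{da2}
vanishes, and
$|\frac d{dt}\|h\|_{L^2}^2|\ls\|h^\perp\|_\E(\|h^\perp\|_\E+\|h\|_{L^2})$. The claims follow.

If \eqref{prof} holds, let $\chi_0=\chi(x/\sqrt\lm)$,
$B=\chi_0(\frac{\lm'}\lm\Lambda_0-i\theta')\chi_0$ and $Q_i(h)=\lm^{-4}\la iZ_{i,*},h\ra$. Set
\begin{align*}
\|h\|_t^2&=\|h^\perp\|_\E^2+\om\|h\|_{L^2}^2+\lm\|Z\|_\E^2,\\
\cH_t(h)&=\la L_Uh,h\ra+\la iBh,h\ra+C_0\om\int(1-\chi_0)|h|^2+\lm\sum_iQ_i(h)^2 ,
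\end{align*}
with $C_0$ large. Since $p=2$, \eqref{prof} gives $|V-V_*|\ls\om$ and
$|\p_t(V-V_*)|\ls\om^2$. So \eqref{da2} is $O(\om\lm^{-1/2}\|h\|_t)$, which proves \eqref{da}.
Hardy's inequality gives
\begin{gather}
\int_{|x|\le2\sqrt\lm}|h|\big(|h|+|x||\nabla h|\big)\ls\lm^2\|h\|_\E^2\ls\lm\|h\|_t^2,\label{small}\\
\lm^{-4}\int W_\lm|h^\perp|\ls|\log\lm|^{1/2}\|h^\perp\|_\E+\|h^\perp\|_{L^2}.\label{log}
\end{gather}
Also $\sum Q_i(Z)^2\approx\|Z\|_\E^2$. These facts yield the comparison of $\cH_t$ with
$\|\cdot\|_t^2$.

We turn to \eqref{dH}. By \eqref{log},
$|\frac d{dt}Q_i(h)|\ls\om\lm^{-4}\int W_\lm|h|\ls\om\lm^{-1/2}\|h\|_t$. This handles the last term
of $\cH_t$. For the third term, we have $|V|\ls\om$ on the support of $1-\chi_0$. The flux through
$|x|\approx\sqrt\lm$ is $O(\|h^\perp\|_\E^2+\lm^4\|Z\|_\E^2)$. So the derivative of this term is
$O(\om\|h\|_t^2)$.

By \eqref{small}, the derivative of the first two terms is $\la\mathcal Bh,h\ra+O(\om\|h\|_t^2)$,
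where
\[
\mathcal B=\p_tL_*+BL_*-L_*B .
\]
The operator $\mathcal B$ is symmetric, and it is $O(\om)$ as a form on $\E$. By invariance under
scaling and phase, $\mathcal B=-4\frac{\lm'}\lm L_*$ on functions supported in $|x|\le\sqrt\lm$.
Since $L_*Z=0$ and $\|(1-\chi(2x/\sqrt\lm))Z\|_\E\ls\lm^2\|Z\|_\E$, we get
$|\la\mathcal BZ,g\ra|\ls\om\lm^2\|Z\|_\E\|g\|_\E$ for all $g$. Therefore
$\la\mathcal Bh,h\ra=O(\om\|h\|_t^2)$.
\end{proof}

From now on $m(t)>0$ is a weight with $m'/(\om m)\to+\infty$. We write $h=\tilde O(m)$ in a space
$X$ if $\|h(t)\|_X\ls\Gamma^Cm(t)$ for some $C$. Such bounds are preserved by
$\int_{-\infty}^t$. The constants below do not depend on $T_0$.

\begin{prop}\label{linear}
Assume that each $\lm_j^4m'/m$ has a finite limit different from $\nu$. If $\|F\|_{H^2}\le m$, then
\eqref{lin} has a solution on $(-\infty,T_0]$ with $\|h\|_{H^2}\le\Gamma^Cm$.
\end{prop}
\begin{proof}
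Multiplying $m$ by a power of $\Gamma$, we may assume $\Gamma^C\|F\|_{H^2}\le\om m$, with $C$ as in
\eqref{dH}. Let $\mathcal J$ be the set of $j$ for which the limit is less than $\nu$. On
$[T,T_0]$, we impose
\[
h(T)\in\operatorname{span}\{\Y_j^+:j\in\mathcal J\},\qquad a_j^+(h(T_0))=0\quad(j\in\mathcal J).
\]
Let $K=\sup\|h\|_t/m$, and let $o(1)$ refer to $T_0\to-\infty$. For $j\in\mathcal J$, integrating
\eqref{da} backward from $T_0$ gives $|a_j^+|\le o(1)(K+1)m$. Since
$a_j^+(\Y_k^+)\to\delta_{jk}$, the same bound holds for $\|h(T)\|_T$. Integrating \eqref{da} forward
from $T$, we obtain it for all the other $a_j^\pm$. By \eqref{dH} and
$\int_T^t\om m^2=o(m(t)^2)$, we also have $\cH_t(h)\le o(1)(K+1)^2m^2$. Hence $K\le o(1)(K+1)$, and
so $K\le1$.

For $F=0$, the same argument gives $K=0$. The finite dimensional linear problem for $h(T)$ is
therefore injective, hence solvable. The $L^2$ bound follows from
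$\frac d{dt}\|h\|_{L^2}^2\ls\|h\|_\E^2+\|F\|_{L^2}\|h\|_{L^2}$. We conclude by taking a weak limit
as $T\to-\infty$.
\end{proof}

Let $X_K$ be the space with norm $\sum_{3k+l\le K}\|\la x\ra^k\nabla^lh\|_{L^2}$.

\begin{lem}\label{smooth}
Let $(i\p_t-\Delta^2)h=H$, with $h\to0$ in some Sobolev space. If $\la x\ra^{3/2}H=\tilde O(m)$ in
$H^s$, $s\in\mathbb Z$, then $h=\tilde O(m)$ in $H^{s+1}$. The same holds with $X_K$ and $X_{K+1}$.
\end{lem}
\begin{proof}
We use Duhamel's formula from $-\infty$ and the Strichartz estimate with gain of one derivative
\cite[Proposition 3.1]{P2},
\[
\Big\|\nabla\int_{-\infty}^te^{-i(t-s)\Delta^2}H(s)\,ds\Big\|_{L^2}
\ls\|H\|_{L^2((-\infty,t];L^{2N/(N+2)})} .
\]
Since $\la x\ra^{-3/2}\in L^N$, the first claim follows. For the second, commuting $x$ with
$e^{-i(t-s)\Delta^2}$ produces $(t-s)\nabla\Delta$. We are thus left with sources
$(t-s)^nx^k\nabla^lH$, where $3k+l\le K+1$. Those with $k\ge1$ are $\tilde O(m)$ in $L^2$. Those
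with $k=0$ are covered by the first claim.
\end{proof}

Since $|\nabla^lV|\ls\Gamma^{C_l}\la x\ra^{-8}$, we can apply the lemma repeatedly with $H=F-Vh$.
Thus, if $K\ge2$ and $\|\la x\ra^{3/2}F\|_{X_K}\le m$, the solution of Proposition~\ref{linear}
satisfies
\begin{equation}\label{XK}
\|h\|_{X_K}\le\Gamma^{C_K}m .
\end{equation}

\section{Fixed point procedure: proof of Theorem \ref{main}}
We first complete Lemma~\ref{solve}, and then turn the approximate solution into an exact one.

\begin{proof}[Proof of Lemma \ref{solve} for $N=12$ and $j=1$]
Let $F\in S(\bl_2^aW)$, $a\ge3$. We must solve $(i\p_t-L_v)\phi=-F$ in $S(\bl_2^{a-1}W)$. We apply
Section 4 to the profile $v$, with $m=\bl_2^{a'}$, where $a-\frac12<a'\le a$ and $a'\gamma\ne\nu$.
By \eqref{lead12}, the hypotheses on $m$ hold, and every power of $\Gamma=|t|/\mu$ is
$O(\bl_2^{-1/2})$. Every $\la x\ra^{3/2}\p_t^kF$ is $\tilde O(m)$ in $H^2$.

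Proposition~\ref{linear} gives $\phi=\tilde O(m)$ in $H^2$. By the equation,
$\p_t^k\phi=\tilde O(m)$ in $H^{2-4k}$. Differentiating the equation and using Lemma~\ref{smooth},
we improve this to $H^2$ by induction on $k$. We then read
\[
\Delta^2\p_t^k\phi=i\p_t^{k+1}\phi+\p_t^k(f'(v)\phi)+\p_t^kF
\]
as a family of elliptic equations. A local $L^q$ bootstrap bounds all $\p_t^k\phi$ in $L^\infty$.
Interior estimates then give the symbol bounds for $|x|\le2$, and bounds in every $H^l(|x|\ge1)$.

It remains to obtain decay. The function $(1-\chi)\phi$ solves the same equation with a source
which is a symbol of order $-8$ in $x$, with all seminorms $\tilde O(m)$. As at the end of
Section 3, subtracting a time integral of the source lowers its order by $4$. After finitely many
steps, Lemma~\ref{smooth} applies in $X_K$. Hence, for every $K$, $(1-\chi)\phi$ is the sum of a
symbol of order $-8$ and an element of $X_K$, both $\tilde O(m)$. Sobolev's embedding gives the
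bounds for space derivatives, and the equation gives those for time derivatives.
\end{proof}

\begin{prop}\label{exact}
Let $U$ be given by Proposition~\ref{formal}. There is a solution $u$ of \eqref{eq} with
$u-U\in S(\e^nW)$ for all $n$.
\end{prop}
\begin{proof}
We have $\int_t^{T_0}\om\approx\log\Gamma$, and every Schwartz seminorm of $\cR(U)$ is
$O(\Gamma^{-n})$ for all $n$. So we can choose $m$ with $m'/(\om m)\to\infty$ so slowly that
$\lm_j^4m'/m\to0$ and all these seminorms are $O(m)$. Note that $\Gamma^Cm\to0$ for all $C$. We
need to solve
\[
i\p_th-L_Uh=-\cR(U)-\cN_U(h).
\]
Let $K\ge8N$. Since $|U|\gtrsim W$, Sobolev's embedding gives
$\|\nabla^l(h/|U|)\|_{L^\infty}\ls\Gamma^C\|h\|_{X_K}$ for $l\le K/2$. Moreover $\cN_U(h)$ equals
$|U|^p$ times a smooth function of $U/|U|$ and $h/|U|$, which vanishes to second order at $h=0$.
Also $\la x\ra^8|U|^{p-1}\ls\Gamma^C$. By Leibniz's rule, if $h,\tilde h=\tilde O(m)$ in $X_K$, then
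\begin{equation}\label{NL}
\big\|\la x\ra^{3/2}\big(\cN_U(h)-\cN_U(\tilde h)\big)\big\|_{X_K}
\ls\Gamma^C\big(\|h\|_{X_K}+\|\tilde h\|_{X_K}\big)\|h-\tilde h\|_{X_K}.
\end{equation}
Take $K=8N$ and $h_0=0$. Let $h_1$ be the solution of Proposition~\ref{linear} with source
$-\cR(U)$, and $h_{n+1}-h_n$ the one with source $\cN_U(h_{n-1})-\cN_U(h_n)$. By \eqref{XK} and
\eqref{NL}, each step gains a factor $O(\sup_{t\le T_0}\Gamma^Cm)$, which is small for $|T_0|$
large. So $h_n$ converges to a solution $h=\tilde O(m)$ in $X_K$.

Lemma~\ref{smooth} and \eqref{NL} now give $h=\tilde O(m)$ in $X_K$ for every $K$, by induction.
Time derivatives are bounded through the equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Elements of $S(\e w)$ are $O(\e)$ in $\E$. If $N\ge13$, the theorem thus follows from
Propositions~\ref{formal} and \ref{exact}. If $N=12$, we start with $v=-iW$. The two propositions
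give a solution $u$ with $\|u-v-e^{i\bar\theta_2}W_{\bl_2}\|_\E\to0$, and $u$ is again a profile.
We repeat the construction with $u$ in place of $v$. After $J-1$ steps, \eqref{lead12} gives the
stated phases and scales.
\end{proof}

\section{Rigidity: proof of Theorems \ref{sharp} and \ref{rigid}}
Let $N\ge5$ and let $u$ be a pure two-bubble, so that $E(u)=2E(W)$. A priori, the unstable mode of
the outer bubble could be much larger than the interaction. We absorb it exactly.

\begin{lem}\label{manifold}
There is a smooth family $\Phi(a)$, $|a|<a_0$, with $\Phi(0)=W$, $\p_a\Phi(0)=\Y^+$ and
$E'(\Phi)=i\nu a\p_a\Phi$. All derivatives of $\Phi-W$ are $O(\la x\ra^{-2N})$, and $E(\Phi)=E(W)$.
\end{lem}
\begin{proof}
Let $X$ be the space of continuous functions which are $O(\la x\ra^{-2N})$. The operator
$(\Delta^2-i\nu k)^{-1}$ has norm $O(1/k)$ on $X$, and $f'(W)$ is a relatively compact
perturbation. By Lemma~\ref{spec}, $(L-i\nu k)^{-1}$ is then bounded on $X$ uniformly in $k\ge2$.

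We look for $\Phi-W=\phi=\sum_{k\ge1}a^k\phi_k$ with $\sum\|\phi_k\|_X$ small and $\phi_1$ a small
multiple of $\Y^+$. For $k\ge2$, the equation says that $(L-i\nu k)\phi_k$ is the coefficient of
$a^k$ in $\cN_W(\phi)$. The latter is $W^p$ times a real analytic function of $\phi/W$ which
vanishes to second order. So the contraction principle applies, and we then rescale $a$. Elliptic
regularity gives the derivatives. Finally $\p_aE(\Phi)=\la E'(\Phi),\p_a\Phi\ra=0$.
\end{proof}

By the implicit function theorem, near $t=-\infty$ we can write
\[
u=v+z,\qquad v=e^{i\zeta}\Phi(a)_\mu,\qquad z=W_*+g,\qquad W_*=e^{i\theta}W_\lm,
\]
with $C^1$ parameters, $|a|+\lm/\mu+\|g\|_\E\to0$, and the following conditions. First,
$\la P_{i,*},g\ra=0$. Second, $z$ is annihilated by the transports to $e^{i\zeta}W_\mu$ of $a^+$,
$\la P_1,\cdot\ra$ and $\la P_2,\cdot\ra$. If $N\ge13$, we replace the last two conditions by
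$\la v,z\ra=\la i\Lambda v,z\ra=0$. Put
\begin{gather*}
q=(\lm/\mu)^D,\qquad\bar q(t)=\sup_{t'\le t}q(t'),\qquad\alpha=\theta-\zeta,\qquad
\kappa=W(0)\textstyle\int W^p,\\
\cD=i\p_tv-E'(v)=-\zeta'v-i\tfrac{\mu'}\mu\Lambda v+i(a'-\nu a\mu^{-4})\p_av .
\end{gather*}
Then
\begin{align}
i\p_tz&=L_vz-\cN_v(z)-\cD,\label{zeq}\\
i\p_tg&=\Delta^2g-\big(f(u)-f(v)-f(W_*)\big)-\cD-i\p_tW_* .\label{geq}
\end{align}
The interaction $\cF=f(v+W_*)-f(v)-f(W_*)$ is bounded by a multiple of
$\cI=(W_\mu+W_\lm)^{p-2}W_\mu W_\lm$. Splitting integrals at $|x|=\sqrt{\lm\mu}$, we find, for some
$c_0>0$,
\begin{equation}\label{inter}
\big\||x|^2\cI\big\|_{L^2}\ls q^{\frac12+c_0},\qquad\int W_\mu|\cN_v(z)|\ls q+\|g\|_\E^2 .
\end{equation}

\begin{lem}\label{size}
We have $\|g\|_\E^2\le Cq\cos\alpha+o(\bar q)$ and $a_*^\pm(g)^2=o(\bar q)$. Moreover
$|\cD|\ls\mu^{-4}\bar q^{1/2}W_\mu$ and $\mu^4(|\zeta'|+|\mu'/\mu|)\ls\bar q^{1/2}$. If $N\ge13$,
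the last bound improves to $\bar q$.
\end{lem}
\begin{proof}
Let $Q(t)=\sup_{t'\le t}(q+\|g\|_\E^2)$. Differentiating the orthogonality conditions gives
\begin{equation}\label{crude}
\mu^4\big(|\zeta'|+|\mu'/\mu|+|a'-\nu a\mu^{-4}|\big)+\lm^4\big(|\theta'|+|\lm'/\lm|\big)\ls Q^{1/2}.
\end{equation}
In particular $\int_{-\infty}\mu^{-4}dt=\int_{-\infty}\lm^{-4}dt=\infty$. For $a^\pm=a_*^\pm(g)$,
\eqref{geq} gives $\lm^4(a^\pm)'=\pm\nu a^\pm+o(Q^{1/2})$. Hence $a^-=o(Q^{1/2})$.

Let $c=\mu^{-4}\la i\p_av,z\ra$, so that $\la E'(v),z\ra=\nu ac$. We have
\[
L_v(iv)=iE'(v),\qquad L_v\Lambda v=(\Lambda+4)E'(v),\qquad
L_v\p_av=i\nu\mu^{-4}(\p_av+a\p_a^2v).
\]
Also $\p_av$ is orthogonal to $v$ and $i\Lambda v$, because $E'(v)$ is orthogonal to $iv$ and
$\Lambda v$. We use \eqref{zeq} to differentiate $c$ and, if $N\ge13$, the relations
$\la v,z\ra=\la i\Lambda v,z\ra=0$. The terms linear in $z$ reduce to $-\nu c$, $0$ and $-4\nu ac$
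respectively. By \eqref{inter} and \eqref{crude}, we get
\[
\mu^4c'=-\nu c+O(Q),\qquad\text{and}\qquad\mu^4(|\zeta'|+|\mu'/\mu|)\ls Q+|c|\quad\text{if }N\ge13 .
\]
Therefore $|c|\ls Q$.

Next we expand the energy. We have $E'(v+W_*)=E'(v)-\cF$ and
\[
E(v+W_*)=2E(W)+\la E'(v),W_*\ra-\kappa q\cos\alpha+o(q).
\]
So $E(u)=2E(W)$ and \eqref{inter} give
$\frac12\la L_{v+W_*}g,g\ra=\kappa q\cos\alpha-\nu ac+o(Q)$. The stable mode of $g$ at the outer
bubble is $O(|c|+q)+o(\|g\|_\E)$. Lemma~\ref{coer} then yields
\[
\|g\|_\E^2\le Cq\cos\alpha+C(a^+)^2+o(Q).
\]
Hence $Q\ls\bar q+\bar a^2$, where $\bar a(t)=\sup_{t'\le t}|a^+|$.

It remains to show that $\bar a^2=o(\bar q)$. Otherwise there are $\epsilon>0$ and $t_n\to-\infty$
with $a^+(t_n)^2=\bar a(t_n)^2\ge\epsilon\bar q(t_n)$. Fix $T$ very negative, depending on
$\epsilon$. For $t\in[t_n,T]$, as long as $q\le2\bar q(t_n)$, we have
$Q\ls\epsilon^{-1}\bar a^2$. Thus $\lm^4|a^+|'\ge\frac\nu2|a^+|$ and $|a^+|=\bar a$ there. By
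\eqref{crude}, $|q'/q|\ls\epsilon^{-1/2}|a^+|'$. Since $\bar a(T)\ll\epsilon^{1/2}$, this keeps
$q\le\frac32q(t_n)$ up to time $T$. Letting $n\to\infty$ gives $q(T)=0$, a contradiction.
\end{proof}

In the next two lemmas, $I_n$ are intervals with $\sup I_n\to-\infty$. We assume that on $I_n$,
uniformly in $n$, we have $\bar q\ls q$, $\lm\approx\lm_n$ and $\mu\approx\mu_n$, for some
constants $\lm_n,\mu_n$.

\begin{lem}\label{mass}
Let $K_n\to\infty$ slowly enough, $\rho_n=K_n\sqrt{\lm_n\mu_n}$, $\chi_n=\chi(x/\rho_n)$ and
$\mathcal M_n=\int\chi_n|z|^2$. On $I_n$,
\[
\mathcal M_n'=q\big(2\kappa\sin\alpha+O(|\cos\alpha|)+o(1)\big),
\]
where the constant in $O$ depends only on $N$. If $N\ge9$ or $\cos\alpha\to0$, then
$\mathcal M_n=(1+o(1))\int\chi_nW_\lm^2$.
\end{lem}
\begin{proof}
Since $\operatorname{Re}(\overline{iu}f(u))=0$, \eqref{zeq} gives
\[
\tfrac12\mathcal M_n'=\la i\chi_nz,\Delta^2z\ra+\la i\chi_nv,f(u)\ra+\la i\chi_nz,f(v)-\cD\ra .
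\]
After integrating by parts, the first term is supported in $|x|\approx\rho_n$, and is
$O(\|g\|_\E^2+K_n^{-2D}q)$. The third is $O(K_n^Cq\lm^2/\mu^2)$.

In the second term, we use $|f(u)-f(W_*)|\ls W_\lm^{p-1}|v+g|+|v+g|^p$. On $|x|\le2\rho_n$, we have
$W_\mu W_\lm^{p-1}\ls K_n^C\cI$, and $\|v\|_{L^{p+1}}+\||x|^{-2}v\|_{L^2}\ls K_n^Cq^{1/2}$. So we
may replace $f(u)$ by $f(W_*)$ with an error $o(q)$. What remains is $\kappa q\sin\alpha+o(q)$.
Lemma~\ref{size} gives the first claim.

For the second, $\int\chi_n|g|^2\ls\rho_n^4\|g\|_\E^2$. If $N\ge9$, this is $o(\lm^4)$. If
$\cos\alpha\to0$, then $\|g\|_\E^2=o(q)$, while $\int\chi_nW_\lm^2\gtrsim K_n^{-2D}\rho_n^4q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For such a solution, $\mu\to1$ and $\alpha\to\pi/2$. Let $t_n$ be the first time at which
$q=2^{-n}$, so that $t_n\to-\infty$. Let $I_n$ be the largest interval in $[t_{n+1},t_n]$ which
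starts at $t_{n+1}$ and on which $q\ge2^{-n-2}$. By Lemma~\ref{mass}, on $I_n$ we have
$\mathcal M_n'\gtrsim q$ and $\mathcal M_n\sim F_n(\lm):=\int\chi_nW_\lm^2$.

Since $\rho_n/\lm_n\to\infty$, we have $F_n(s\lm_n)/F_n(\lm_n)\to s^{\min(4,2D)}$ locally uniformly
in $s>0$. So $q$ cannot fall to $2^{-n-2}$, and $I_n=[t_{n+1},t_n]$. Therefore
\[
t_n-t_{n+1}\ls F_n(\lm_n)\lm_n^{-D}\ls\lm_n^{4-D}+K_n^C\lm_n^2|\log\lm_n|\ls\lm_n^{1/2},
\]
because $D\le7/2$. This is summable, which contradicts $t_n\to-\infty$.
\end{proof}

\begin{lem}\label{phase}
Let $N\ge12$. On $I_n$ there is $\psi_n=\theta+o(1)$ with
$M\lm^4\psi_n'\ge q(D\kappa\cos\alpha-o(1))$.
\end{lem}
\begin{proof}
Let $\ell=|\log(\lm_n/\mu_n)|$ and $\tilde\chi=\chi(x/\mu_n)$. The forms
$\lm^{-4}\la i\tilde\chi Z_{i,*},\cdot\ra$ have norm $O(\ell^{1/2})$ on $\E$, and are uniformly
independent on $\ker L_*$. So we can change $(\log\lm,\theta)$ by $O(\ell\sqrt q)$ in such a way
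that these forms vanish on $g=z-W_*$. We keep the same notation for the new parameters. Then
$\|g\|_\E\ls\ell\sqrt q$, and still $a_*^\pm(g)=o(\sqrt q)$. By the decay of $W$, we also have
\begin{equation}\label{outer}
\sum_{l\le2}\big\||x|^{l-2}\nabla^lg\big\|_{L^2(|x|\ge\ell\lm/2)}\ls\sqrt q .
\end{equation}
Below, a gain of any positive power of $q$ absorbs all powers of $\ell$.

We pair \eqref{geq} with $\tilde\chi Z_{i,*}$. The terms $L_*g$ and $\cD$ contribute
$O(\ell q^{3/2})$. Distinguishing whether $|v|$ and $|g|$ are smaller than $W_\lm/4$, we find
\[
W_\lm\big|f(u)-f(v)-f(W_*)-\cF-f'(W_*)g-\tfrac12f''(W_*)(g,g)\big|\ls\cI|g|+|g|^{p+1}.
\]
The right side has integral $o(q)$. By dominated convergence, $\cF$ may be replaced by
$f'(W_*)v(t,0)$ with an error $o(q)$. Using \eqref{pair}, we get first
$\lm^4(|\theta'|+|\lm'/\lm|)\ls\ell^2q$, and then
\begin{equation}\label{theta}
M\lm^4\theta'=D\kappa q\cos\alpha-\tfrac12\la f''(W_*)(\Lambda W_*,g),g\ra+o(q).
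\end{equation}

Let $\chi_\ell=\chi(\log\la x/\lm\ra/\log\ell)$, $h=\chi_\ell g$ and
$\mathcal V=\frac12\la i\Lambda_0h,h\ra$. Then $\mathcal V=O(\ell^C\lm^4q)$. On the support of
$\chi_\ell$, \eqref{geq} reads $i\p_tg=L_*g+O(q^{1/2+c})$ in $L^{2N/(N+4)}$, for some $c>0$.
Moreover $|x|^l|\nabla^l\chi_\ell|\ls1/\log\ell$ for $l\ge1$. By \eqref{outer}, the commutator of
$\chi_\ell$ with $\Delta^2$ thus contributes $o(q)$. After a routine regularization, we obtain
\[
-\mathcal V'=\la\Lambda_0h,L_*h\ra+o(q)
=2\la L_*h,h\ra+\tfrac12\la f''(W_*)(\Lambda W_*,h),h\ra+o(q).
\]
The second equality is an integration by parts, which uses
$f''(W)\Lambda W=(4+x\cdot\nabla)f'(W)$. By \eqref{outer}, we may replace $h$ by $g$ in the term
containing $f''$. It then cancels the quadratic term in \eqref{theta}. Finally
$a_*^\pm(h)=o(\sqrt q)$, so Lemma~\ref{spec} gives $\la L_*h,h\ra\ge-o(q)$. Hence
$\psi_n=\theta-\mathcal V/(M\lm^4)$ has the required properties.
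\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
We use the time $s$ defined by $ds=\gamma q\lm^{-4}dt$; recall that $\gamma=\kappa/M$. Wherever
$\bar q\ls q$, Lemma~\ref{size} gives
\begin{equation}\label{slow}
\cos\alpha\ge-o(1),\qquad\Big|\frac{d\log\mu}{ds}\Big|+\Big|\frac{d\zeta}{ds}\Big|\ls q^c
\quad\text{for some }c>0 .
\end{equation}
Let $t_n\to-\infty$ with $q(t_n)\ge\bar q(t_n)/4$, and set $s=0$ at $t_n$. Fix $S$ and $K$. Let
$I_n$ be the largest interval around $t_n$ on which $|s|\le S$ and $K^{-1}\le q/q(t_n)\le K$.
Lemmas~\ref{mass} and \ref{phase} apply on $I_n$. For $s_1\le s_2$, they give
\begin{align}
\log\frac{q(s_2)}{q(s_1)}&=\int_{s_1}^{s_2}\big(D\sin\alpha+O(|\cos\alpha|)\big)\,ds+o(1),\label{q}\\
\alpha(s_2)-\alpha(s_1)&\ge D\int_{s_1}^{s_2}\cos\alpha\,ds-o(1).\label{alpha}
\end{align}
The constant in \eqref{q} does not depend on $K$. Taking $K$ large in terms of $S$, we see that
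$I_n$ is the whole interval $|s|\le S$ for large $n$. By \eqref{slow}, modulo $2\pi$ we have
$|\alpha|\le\pi/2+o(1)$ on it.

Suppose that $\alpha(0)\le\pi/2-2\epsilon$ along a subsequence, for some $\epsilon>0$. By
\eqref{alpha}, $\alpha\le\pi/2-\epsilon$ on $[-S,0]$, and
$\int_{-S}^0|\cos\alpha|\le\pi/D+o(1)$. In this range, $\sin\alpha\le-1+C_\epsilon|\cos\alpha|$. So
\eqref{q} gives $\log(q(0)/q(-S))\le-DS+C_\epsilon$. For $S$ large, this contradicts
$q(-S)\le\bar q(t_n)\le4q(0)$. Hence $\alpha\to\pi/2$ modulo $2\pi$ on the set
$\{q\ge\bar q/4\}$.

Now start at a very negative time where $q\ge\bar q/2$, and move forward by one unit of $s$. By
\eqref{q} and continuity, we stay in this set, and at the end $q\ge\bar q/2$ holds again. Since
$q=\bar q$ along a sequence tending to $-\infty$, the set contains a half-line. Consequently
$\alpha\to\pi/2$, the time $s$ tends to $-\infty$, and $q(s+\sigma)/q(s)\to e^{D\sigma}$ locally
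uniformly in $\sigma$.

In particular $q^c$ is integrable in $s$. By \eqref{slow}, $\log\mu$ and $\zeta$ have finite
limits, which we normalize to $0$ and $-\pi/2$. Then $\theta\to0$ modulo $2\pi$, and
$dt=(\gamma^{-1}+o(1))\lm^{4-D}ds$. If $D>4$, integration gives
$|t|\sim\lm^{4-D}/(\gamma(D-4))$, that is, $\lm\sim\tilde C_2|t|^{-2/(N-12)}$. If $D=4$, it gives
$\log\lm\sim s\sim\gamma t$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{A Sobolev inequality with remainder term and critical equations on domains with topology for the polyharmonic operator}, Calc. Var. Partial Differential Equations 18 (2003).
\bibitem{BL} T. Boulenger, E. Lenzmann, \emph{Blowup for biharmonic NLS}, Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017).
\bibitem{CHM} J.-B. Casteras, I. Holopainen, L. Monsaingeon, \emph{Construction of $2$-bubbles for the energy critical bi-harmonic Schr\"odinger equation}, arXiv:2304.14744.
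\bibitem{DM} T. Duyckaerts, F. Merle, \emph{Dynamic of threshold solutions for energy-critical NLS}, Geom. Funct. Anal. 18 (2009).
\bibitem{HK} S. Hwang, K. Kim, \emph{Construction of infinite time bubble tower solutions to critical wave maps equation}, arXiv:2603.01793.
\bibitem{J1} J. Jendrej, \emph{Construction of two-bubble solutions for the energy-critical NLS}, Anal. PDE 10 (2017).
\bibitem{J2} J. Jendrej, \emph{Nonexistence of radial two-bubbles with opposite signs for the energy-critical wave equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 18 (2018).
\bibitem{JL} J. Jendrej, A. Lawrie, \emph{Two-bubble dynamics for threshold solutions to the wave maps equation}, Invent. Math. 213 (2018).
\bibitem{JLX} J. Jendrej, X. Li, G. Xu, \emph{Construction of two-bubble solutions for the energy-critical NLS in dimension 6}, arXiv:2608.16186.
\bibitem{KS} V. I. Karpman, A. G. Shagalov, \emph{Stability of solitons described by nonlinear Schr\"odinger-type equations with higher-order dispersion}, Phys. D 144 (2000).
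\bibitem{KP} J. Krieger, J. M. Palacios, \emph{Long finite time bubble trees for two co-rotational wave maps}, arXiv:2602.22825.
\bibitem{KST} J. Krieger, W. Schlag, D. Tataru, \emph{Renormalization and blow up for charge one equivariant critical wave maps}, Invent. Math. 171 (2008).
\bibitem{LW} G. Lu, J. Wei, \emph{On a Sobolev inequality with remainder terms}, Proc. Amer. Math. Soc. 128 (2000).
\bibitem{OP} C. Ortoleva, G. Perelman, \emph{Nondispersive vanishing and blow up at infinity for the energy critical nonlinear Schr\"odinger equation in $\R^3$}, St. Petersburg Math. J. 25 (2014).
\bibitem{P1} B. Pausader, \emph{The focusing energy-critical fourth-order Schr\"odinger equation with radial data}, Discrete Contin. Dyn. Syst. 24 (2009).
\bibitem{P2} B. Pausader, \emph{The cubic fourth-order Schr\"odinger equation}, J. Funct. Anal. 256 (2009), arXiv:0807.4916.
\bibitem{RS} P. Rapha\"el, J. Szeftel, \emph{Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS}, J. Amer. Math. Soc. 24 (2011).
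\bibitem{Y} Y. Yin, \emph{Construction of infinite time bubble tower solutions for energy critical equivariant Schr\"odinger maps}, arXiv:2610.05075.
\end{thebibliography}
\end{document}
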